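\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ivol}{\operatorname{Ivol}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{ACC for anti-canonical Iitaka volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\epsilon$-lc pairs $(X,B)$ of dimension $d$ with coefficients in a DCC set $\Gamma$ and with $-(K_X+B)$ semi-ample, we prove that the Iitaka volumes of $-(K_X+B)$ satisfy the ACC. If $\Gamma$ is finite, they can accumulate only at $0$. No condition is imposed on the fibers of the Iitaka fibration. We also prove that a positive lower bound for the Iitaka volume bounds the base of this fibration. For rationally connected $X$ and rational coefficients, such a lower bound is equivalent to effectivity of the fibration.
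\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\mathbb C$.

A semi-ample $\Rr$-divisor $D$ on a normal projective variety $X$ can be written as $D\sim_{\Rr}f^*A$, where $f:X\to Z$ is a contraction and $A$ is ample. Its \emph{Iitaka volume} is $\Ivol(D):=A^{\dim Z}$. If $D$ is a $\Qq$-divisor of Iitaka dimension $k$, then
\begin{equation}\label{eq: ivol}
\Ivol(D)=\limsup_{m\to\infty}\frac{h^0(X,\lfloor mD\rfloor)}{m^k/k!}.
\end{equation}
We study this invariant for $D=-(K_X+B)$. When $D$ is big it is the usual volume, and Birkar's boundedness of Fano varieties \cite{Bir21a} leads to the following result.

\begin{thm}[{\cite{HLS19}, \cite[Theorem 1.4]{HL20}}]\label{thm: big}
Fix a positive integer $d$, a real number $\epsilon>0$, and a DCC (resp.\ finite) set $\Gamma\subset[0,1]$. The volumes $\vol(-(K_X+B))$ of the $d$-dimensional projective $\epsilon$-lc pairs with $B\in\Gamma$ and $-(K_X+B)$ nef and big form an ACC (resp.\ finite) set.
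\end{thm}

What happens in intermediate Iitaka dimension? The general fiber of $f$ is then a Calabi--Yau pair, and the varieties $X$ are no longer bounded. The base $Z$ is of Fano type, but it can be arbitrarily singular even when $X$ is smooth and $B=0$ (Example \ref{ex: quotient}). Thus Theorem \ref{thm: big} applies neither to $X$ nor to $Z$. Its finiteness assertion already fails for smooth rational surfaces (Example \ref{ex: halphen}). Our main result says that the ACC holds in every Iitaka dimension, and that finiteness fails only near $0$.

\begin{thm}\label{thm: acc}
Fix a positive integer $d$, a real number $\epsilon>0$, and a DCC set $\Gamma\subset[0,1]$ of real numbers. Let $\mathcal V$ be the set of the numbers $\Ivol(-(K_X+B))$, where
\begin{enumerate}
\item $(X,B)$ is a projective $\epsilon$-lc pair of dimension $d$,
\item $B\in\Gamma$, and
\item $-(K_X+B)$ is semi-ample.
\end{enumerate}
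Then $\mathcal V$ satisfies the ACC. If $\Gamma$ is finite, then $\mathcal V\cap[v,+\infty)$ is finite for every $v>0$.
\end{thm}

The Iitaka volume also governs the fibration itself. We write $|D|$ for $|\lfloor D\rfloor|$.

\begin{thm}\label{thm: effective}
Fix $d,\epsilon,\Gamma$ as in Theorem \ref{thm: acc} and a real number $v>0$. There are positive integers $m_0$ and $I_0$, depending only on these data, with the following property. Let $(X,B)$ be as in Theorem \ref{thm: acc}, let $f:X\to Z$ be the contraction defined by $-(K_X+B)$, and let $(F,B_F)$ be a general fiber. Suppose that $\Ivol(-(K_X+B))\geq v$. Then
\begin{enumerate}
\item $Z$ belongs to a bounded family depending only on $d,\epsilon,\Gamma,v$,
\item if $I$ is a positive integer with $I(K_F+B_F)\sim0$, then $|-m(K_X+B)|$ defines a map birational to $f$ for every positive multiple $m$ of $m_0I$, and
\item if $X$ is rationally connected and $\Gamma\subset\Qq$, then $I_0(K_F+B_F)\sim0$.
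\end{enumerate}
\end{thm}

Conversely, if $|-m(K_X+B)|$ defines a map birational to $f$, then $\Ivol(-(K_X+B))\geq m^{-\dim Z}$. So for a collection of rationally connected pairs as in Theorem \ref{thm: acc} with $\Gamma\subset\Qq$, one integer $m$ defines all the fibrations if and only if the Iitaka volumes are bounded away from $0$.

The results extend to pairs of Calabi--Yau type. Here the Iitaka volume is defined by \eqref{eq: ivol}.

\begin{cor}\label{cor: cy}
Fix $d,\epsilon,\Gamma$ as in Theorem \ref{thm: acc}, with $\Gamma\subset\Qq$. The conclusions of Theorem \ref{thm: acc} hold for the set of the numbers $\Ivol(-(K_X+B))$, where
\begin{enumerate}
\item $(X,\Delta)$ is a projective $\Qq$-factorial $\epsilon$-lc pair of dimension $d$ with $K_X+\Delta\sim_{\Qq}0$,
\item $B\in\Gamma$ and $B\leq\Delta$, and
\item $(X,\Delta+t(\Delta-B))$ is klt and has a good minimal model for some rational number $t>0$.
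\end{enumerate}
\end{cor}

\begin{rem}
The preprints \cite{OAI26a,OAI26b} on abundance and minimal models make condition (3) of Corollary \ref{cor: cy} automatic. The index theorem of \cite{OAI26c} removes rational connectedness from Theorem \ref{thm: effective}(3). Our proofs do not use these preprints. We do not treat the case where $-(K_X+B)$ is nef but not semi-ample, and our constants are not explicit.
\end{rem}

Iitaka volumes have mostly been studied for $K_X+B$, where the relevant chain condition is the DCC. Li \cite{Li20} related them to boundedness of the base. Birkar \cite{Bir21b} and Jiao \cite{Jia21} proved the DCC when the general fibers carry polarizations of controlled volume. Bie \cite{Bie26} treats real coefficients, generalized pairs and fibrations of Fano type, and also discusses the different behavior of $-(K_X+B)$. For big integral divisors on $\epsilon$-lc Calabi--Yau pairs, Jiao \cite{Jia25} proved that the volumes are discrete.

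In Theorem \ref{thm: acc} no polarization of the fibers is given, and the first task is to produce one. When $X$ is rationally connected, we use Birkar's boundedness in codimension one \cite{Bir23b} to bound the product of the Iitaka volume and the degree of the fibers. A lower bound for the first factor then yields a polarization of bounded volume on the fibers. By another theorem of \cite{Bir23b}, this controls the singularities of $Z$. Next we write $K_X+B$ as the pullback of $K_Z+C$, where $C$ is a combination of pseudo-effective Weil divisors with DCC coefficients. This allows us to apply a theorem of Han and Liu \cite{HL20} without controlling the Cartier index of a moduli divisor. The general case is reduced to this one by a theorem of Ejiri and Gongyo \cite{EG19}.

\medskip

\noindent\textit{Structure of the paper}. Section 2 fixes notation and states the results that we quote. Section 3 treats the fibers and the base for rationally connected pairs. Section 4 contains the adjunction formula. Theorem \ref{thm: acc}, Theorem \ref{thm: effective} and Corollary \ref{cor: cy} are proved in Section 5. The examples of Section 6 explain the role of the hypotheses.

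\section{Preliminaries}

\subsection{Pairs and fibrations}

We use the standard terminology of \cite{BCHM10}. A pair is \emph{$\epsilon$-lc} if all its log discrepancies are at least $\epsilon$. A set of real numbers satisfies the \emph{ACC} (resp.\ \emph{DCC}) if it contains no infinite strictly increasing (resp.\ decreasing) sequence. The notation $B\in\Gamma$ means that the non-zero coefficients of $B$ lie in $\Gamma$. A \emph{Weil divisor} has integer coefficients. On a variety of Fano type, a divisor which is not $\Rr$-Cartier is called big or pseudo-effective if its transform on a small $\Qq$-factorialization is so.

Given a contraction $f:X\to Z$, we write $B=B^h+B^v$ for the decomposition into horizontal and vertical parts. For a prime divisor $P\subset Z$, the divisor $f^*P$ is considered only over the generic point of $P$.

\begin{defn}
We denote by $\mathcal P(d,\epsilon,\Gamma)$ the class of projective $\epsilon$-lc pairs $(X,B)$ of dimension at most $d$ such that $B\in\Gamma$ and
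$$-(K_X+B)\sim_{\Rr}f^*A,$$
where $f:X\to Z$ is a contraction, $A$ is ample, and $k:=\dim Z>0$. For such a pair the symbols $f,Z,A,k$ always have this meaning, and $(F,B_F)$ denotes a general fiber of $f$. The subclass where $X$ is rationally connected is denoted by $\mathcal P^{\rm rc}(d,\epsilon,\Gamma)$.
\end{defn}

We may ignore the case $k=0$ in Theorem \ref{thm: acc}, since the Iitaka volume is then $1$. Replacing $X$ by a small $\Qq$-factorialization changes neither $Z$ nor $A$.

We use two inequalities for nef $\Rr$-divisors $D,H$ on an $n$-dimensional projective variety with $H^n>0$; see \cite[Sections 1.6 and 2.2]{Laz04}. The Khovanskii--Teissier inequalities give
\begin{equation}\label{eq: kt}
D^i\cdot H^{n-i}\leq\frac{(D\cdot H^{n-1})^i}{(H^n)^{i-1}}\qquad(0\leq i\leq n).
\end{equation}
Siu's criterion says that $D-H$ is big if $D^n>nD^{n-1}\cdot H$.

\subsection{Bounded families}

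\begin{thm}[{\cite[Theorem 1.6]{Bir23b}}]\label{thm: rc}
Fix $d$ and $\epsilon>0$. The rationally connected projective varieties $X$ of dimension $d$ which carry an $\epsilon$-lc pair $(X,B)$ with $-(K_X+B)$ nef are bounded up to isomorphism in codimension one.
\end{thm}

We say that a projective variety $Z$ is \emph{of $\delta$-lc Fano type} if it carries a big boundary $\Delta$ such that $(Z,\Delta)$ is $\delta$-lc and $K_Z+\Delta\sim_{\Rr}0$. For fixed dimension and $\delta>0$ these varieties are bounded \cite[Corollary 1.2]{Bir21a}.

\begin{thm}[{\cite[Theorem 1.4]{HL20}}]\label{thm: hl}
Fix $k$, $\delta>0$, and a DCC (resp.\ finite) set $\Gamma'\subset[0,+\infty)$. Let $Z$ range over the $k$-dimensional varieties of $\delta$-lc Fano type. Let $C$ range over the finite sums $\sum c_iC_i$, where $c_i\in\Gamma'$ and the $C_i$ are pseudo-effective Weil divisors on $Z$. Then the numbers $\vol(-(K_Z+C))$ form an ACC (resp.\ finite) set.
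\end{thm}

\begin{thm}[{\cite[Theorem 1.8(3)]{HMX13}}]\label{thm: inv}
Let $\mathcal X\to T$ be a projective morphism of smooth varieties, and let $(\mathcal X,\Theta)$ be an lc pair with simple normal crossings over $T$. Then $\vol(K_{\mathcal X_t}+\Theta_t)$ does not depend on $t\in T$.
\end{thm}

Real coefficients are allowed here, by continuity of the volume.

\subsection{Calabi--Yau pairs}

A \emph{klt Calabi--Yau pair} is a projective klt pair $(F,B_F)$ with $K_F+B_F\sim_{\Rr}0$. By the global ACC \cite[Theorem 1.5]{HMX14}, for each $d$ and each DCC set $\Gamma$ there is a finite set $\Gamma_0\subset\Gamma\setminus\{0\}$ such that $B_F\in\Gamma_0$ for every klt Calabi--Yau pair of dimension at most $d$ with $B_F\in\Gamma$. In particular
\begin{equation}\label{eq: gamma0}
B^h\in\Gamma_0\qquad\text{for every }(X,B)\in\mathcal P(d,\epsilon,\Gamma).
\end{equation}

\begin{lem}\label{lem: polytope}
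Fix $d$ and a finite set $\Gamma_0=\{\gamma_1,\dots,\gamma_s\}\subset(0,1]$. There are finitely many positive real numbers $\mu_j$ and positive rational numbers $\gamma_{ij}$ with $\sum_j\mu_j=1$ and $\sum_j\mu_j\gamma_{ij}=\gamma_i$, and with the following property. If $(F,\sum_i\gamma_iD_i)$ is a klt Calabi--Yau pair of dimension at most $d$, where the $D_i\geq0$ are Weil divisors, then $(F,\sum_i\gamma_{ij}D_i)$ is a klt Calabi--Yau pair for every $j$.
\end{lem}

\begin{proof}
Let $L\subset\Rr^s$ be the smallest rational affine subspace containing $\gamma=(\gamma_i)$. The condition $K_F+\sum x_iD_i\sim_{\Rr}0$ defines a rational affine subspace, so it holds on $L$. By the theorem on uniform lc polytopes \cite[Theorem 5.6]{HLS19}, there is a ball $U\subset L$ centered at $\gamma$, depending only on $d$ and $\gamma$, such that $(F,\sum x_iD_i)$ is an lc pair for all $x\in U$. The pair is klt at the center, hence on the interior of $U$. Write $\gamma$ as a convex combination of rational points of this interior with positive coordinates.
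\end{proof}

\begin{lem}\label{lem: index}
Fix $d$, $u>0$, and a finite set $\Phi\subset\Qq$. There is a positive integer $I$ with the following property. Let $(F,B_F)$ be a klt Calabi--Yau pair of dimension at most $d$ with $B_F\in\Phi$. If $F$ carries a big $\Qq$-Cartier Weil divisor $N\geq0$ with $\vol(N)\leq u$, then $I(K_F+B_F)\sim0$.
\end{lem}

\begin{proof}
By \cite{BCHM10}, we may pass to a minimal model of $(F,B_F+tN)$ for small $t>0$ and assume that $N$ is nef. This step is crepant for $K_F+B_F$, so it preserves the index. Klt Calabi--Yau pairs of fixed dimension with DCC coefficients and a nef and big Weil divisor of bounded volume are log bounded \cite[Corollary 1.6]{Bir23a}. In a log bounded set of lc Calabi--Yau pairs with rational DCC coefficients the index is bounded \cite[Lemma 7.2]{Bir21b}.
\end{proof}

\subsection{The canonical bundle formula}\label{sub: cbf}

Let $f:X\to Z$ be a contraction of normal projective varieties. Let $\Theta$ be a $\Qq$-divisor with $K_X+\Theta\sim_{\Qq}0$ over $Z$, such that $\Theta\geq0$ and $(X,\Theta)$ is klt over the generic point of $Z$. For a prime divisor $P\subset Z$, let $t_P$ be the largest number such that $(X,\Theta+t_Pf^*P)$ is sub-lc over the generic point of $P$. Put $\Theta_Z=\sum(1-t_P)P$. Then
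$$K_X+\Theta\sim_{\Qq}f^*(K_Z+\Theta_Z+M_Z),$$
where $M_Z$ is the pushforward of a nef $\Qq$-divisor on a resolution of $Z$ \cite[Theorem 0.2]{Amb04}. If $\Theta\geq0$ and $(X,\Theta)$ is klt, then $(Z,\Theta_Z+M_Z)$ is a generalized klt pair.

\begin{thm}[{\cite[Theorem 1.9]{Bir23b}}]\label{thm: sing}
Fix $d,u$ and $\epsilon>0$. There is $\delta>0$ with the following property. In the situation above, suppose that $\Theta\geq0$, that $(X,\Theta)$ is $\epsilon$-lc of dimension $d$, and that $X$ carries a Weil divisor $N$ which is big over $Z$ with $\vol(N|_F)<u$ on a general fiber $F$. Then $(Z,\Theta_Z+M_Z)$ is generalized $\delta$-lc.
\end{thm}

\begin{lem}\label{lem: rational}
Let $(X,B)\in\mathcal P(d,\epsilon,\Gamma)$.
\begin{enumerate}
\item There is a $\Qq$-boundary $\Theta$ such that $(X,\Theta)$ is $\frac\epsilon2$-lc and $-(K_X+\Theta)\sim_{\Qq}f^*A'$ with $A'$ ample.
\item $Z$ is of Fano type. If $(Z,\Theta_Z+M_Z)$ is generalized $\delta$-lc, then $Z$ is of $\frac\delta2$-lc Fano type.
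\end{enumerate}
\end{lem}

\begin{proof}
The divisors $\Theta$ supported on $\Supp B$ with $K_X+\Theta\sim_{\Rr}0$ over $Z$ form a rational affine space. Any rational point of it sufficiently close to $B$ satisfies (1).

Let $\nu:Z'\to Z$ be a log resolution of $(Z,\Theta_Z)$ on which the moduli part descends to a nef divisor $M_{Z'}$. The divisor $M_{Z'}+\frac12\nu^*A'$ is nef and big. It is therefore $\Qq$-linearly equivalent to an arbitrarily small multiple of a fixed effective divisor plus a general ample $\Qq$-divisor. Let $\Delta$ be the sum of $\Theta_Z$, the pushforward of such a representative, and a general effective $\Qq$-divisor $\Qq$-linearly equivalent to $\frac12A'$. Then $\Delta$ is big, $K_Z+\Delta\sim_{\Qq}0$, and $(Z,\Delta)$ is klt, respectively $\frac\delta2$-lc.
\end{proof}

\subsection{Maximal rationally connected fibrations}

If $(X,B)$ is a projective klt pair, then $X$ has an almost holomorphic maximal rationally connected fibration, whose general fibers are normal, projective and rationally connected \cite{HM07}.

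\begin{thm}[{\cite[Theorem 1.2]{EG19}}]\label{thm: eg}
Let $(X,\Theta)$ be a projective klt pair with a $\Qq$-boundary such that $-(K_X+\Theta)$ is nef. Let $Y$ be a general fiber of the maximal rationally connected fibration. Then
$$\kappa(X,-(K_X+\Theta))\leq\kappa(Y,-(K_X+\Theta)|_Y).$$
\end{thm}

\begin{lem}\label{lem: mrc}
Let $(X,B)\in\mathcal P(d,\epsilon,\Gamma)$, and let $Y$ be a general fiber of the maximal rationally connected fibration of $X$. Then $f(Y)=Z$ and $(Y,B|_Y)\in\mathcal P^{\rm rc}(d,\epsilon,\Gamma)$. If $Y\to Z_Y\xrightarrow{\pi}Z$ is the Stein factorization of $f|_Y$, then
$$\Ivol(-(K_Y+B|_Y))=\deg\pi\cdot\Ivol(-(K_X+B)).$$
\end{lem}

\begin{proof}
Theorem \ref{thm: eg}, applied to the boundary of Lemma \ref{lem: rational}(1), gives $\dim Z\leq\dim f(Y)$. Since $Y$ is a general fiber, $(Y,B|_Y)$ is $\epsilon$-lc, its coefficients lie in $\Gamma$, and $K_Y+B|_Y=(K_X+B)|_Y$. So $-(K_Y+B|_Y)$ is $\Rr$-linearly equivalent to the pullback of the ample divisor $\pi^*A$.
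\end{proof}

\section{Fibrations on rationally connected pairs}

In this section we show that, for rationally connected pairs, a lower bound for the Iitaka volume controls both the fibers and the base.

We will first bound the degree of a birational model of the fiber. Volumes can increase under pushforward, so one more step is needed to obtain a polarization on the fiber itself. This is done in the next lemma. The passage to a log smooth family follows the method of \cite{HMX13,HX15}.

\begin{lem}\label{lem: polarization}
Fix positive integers $n,c$, a real number $\epsilon>0$, and a finite set $\Gamma_0$. There is $u>0$ with the following property. Suppose that
\begin{enumerate}
\item $(F,B_F)$ is an $\epsilon$-lc Calabi--Yau pair of dimension $n$ with $B_F\in\Gamma_0$,
\item $p:W\to F$ is a resolution, and $\Sigma$ is a reduced divisor containing the $p$-exceptional divisors and the strict transform of $\Supp B_F$,
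\item $H$ is a base point free divisor on $W$ whose morphism is birational and does not contract the strict transform of any prime divisor of $F$, and
\item $H^n\leq c$, $\Sigma\cdot H^{n-1}\leq c$, and $p_*H$ is $\Qq$-Cartier.
\end{enumerate}
Then $\vol(p_*H)\leq u$.
\end{lem}

\begin{proof}
\noindent\textbf{Step 1}. We place a birational model of $F$ in one of finitely many log smooth families.

Let $F'$ be the image of $W$ under $|H|$, and let $\Sigma'$ be the divisorial part of the image of $\Sigma$. Both have degree at most $c$, so the couples $(F',\Sigma')$ are parametrized by finitely many Chow varieties. Resolve the generic fibers, make finite base changes, and use Noetherian induction. We obtain finitely many smooth projective morphisms $\mathcal X\to T$ over smooth varieties, each with a reduced divisor $\mathcal S+\mathcal H$ having simple normal crossings over $T$, such that the components of $\mathcal S$ have irreducible fibers and the following holds. For each $(F',\Sigma')$, some fiber $V=\mathcal X_t$ has a birational morphism to $F'$ for which
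\begin{itemize}
\item $\mathcal S_t$ contains all exceptional divisors and all prime divisors mapping into $\Sigma'$, and
\item $H_V:=\mathcal H_t$ is the pullback of a hyperplane section of $F'$.
\end{itemize}

By (3), every prime divisor of $F$ appears on the normalization of $F'$, and hence on $V$. Thus $V\dashrightarrow F$ is a birational contraction. Let $E_V$ be its reduced exceptional divisor. A component of $E_V$ is either exceptional over $F'$, or appears on $W$ as a component of $\Sigma$. In both cases it lies in $\mathcal S_t$. The strict transform $B_V$ of $B_F$ is also supported on $\mathcal S_t$. Put
$$\Theta_V:=B_V+\left(1-\frac\epsilon2\right)E_V.$$
Since $\Gamma_0$ is finite, $\Theta_V$ is the restriction of one of finitely many boundaries $\Theta$ supported on $\mathcal S$.

\medskip

\noindent\textbf{Step 2}. We show that
\begin{equation}\label{eq: limit}
\vol(K_V+\Theta_V+sH_V)=s^n\vol(p_*H)\qquad\text{for }0<s\ll1.
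\end{equation}
The range of $s$ may depend on $F$.

Let $\alpha:V'\to V$ and $\beta:V'\to F$ be a common resolution. Let $\Theta'$ be the strict transform of $\Theta_V$ plus the reduced $\alpha$-exceptional divisor. Since $(V,\Theta_V)$ is lc, the left side of \eqref{eq: limit} equals $\vol(K_{V'}+\Theta'+s\alpha^*H_V)$. We have
$$K_{V'}+\Theta'=\beta^*(K_F+B_F)+E_1,\qquad \alpha^*H_V\sim_{\Qq}\beta^*p_*H-E_2,$$
where $E_1$ and $E_2$ are $\beta$-exceptional. As $(F,B_F)$ is $\epsilon$-lc, every $\beta$-exceptional prime divisor has coefficient at least $\frac\epsilon2$ in $E_1$. Therefore $E_1-sE_2\geq0$ for small $s$, and
$$K_{V'}+\Theta'+s\alpha^*H_V\sim_{\Rr}s\beta^*p_*H+(E_1-sE_2).$$
This proves \eqref{eq: limit}.

\medskip

\noindent\textbf{Step 3}. By Theorem \ref{thm: inv}, the function $s\mapsto\vol(K_V+\Theta_V+sH_V)$ on $[0,1]$ depends only on the family $(\mathcal X,\Theta,\mathcal H)$, and not on $t$. So only finitely many such functions occur. By \eqref{eq: limit}, the germ of this function at $0$ determines $\vol(p_*H)$. Hence $\vol(p_*H)$ takes only finitely many values.
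\end{proof}

\begin{prop}\label{prop: rc}
Fix $d$, $\epsilon>0$, and a DCC set $\Gamma\subset[0,1]$. There is a number $v_0$ such that $A^k\leq v_0$ for every $(X,B)\in\mathcal P^{\rm rc}(d,\epsilon,\Gamma)$.

Moreover, for every $v>0$ there are $u,\delta>0$ and a positive integer $l$ with the following property. If $(X,B)\in\mathcal P^{\rm rc}(d,\epsilon,\Gamma)$ is $\Qq$-factorial and $A^k\geq v$, then
\begin{enumerate}
\item $F$ is a point, or it carries a big $\Qq$-Cartier Weil divisor $N_F\geq0$ with $\vol(N_F)\leq u$,
\item $Z$ is of $\delta$-lc Fano type, and
\item $\mult_Tf^*P\leq l$ whenever $P\subset Z$ and $T\subset X$ are prime divisors with $f(T)=P$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $X$ is $\Qq$-factorial and, treating each dimension separately, that $\dim X=d$.

\medskip

\noindent\textbf{Step 1}. We bound the product of $A^k$ and the degree of the fibers.

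By Theorem \ref{thm: rc}, there is an isomorphism in codimension one $X\dashrightarrow X'$ and a very ample divisor $H'$ on the normal projective variety $X'$ with
$$H'^d\leq r,\qquad -K_{X'}\cdot H'^{d-1}\leq r,$$
where $r\geq1$ depends only on $d$ and $\epsilon$. Let $B'$ be the transform of $B$. Take a common resolution $p:W\to X$, $q:W\to X'$. Put $H:=q^*H'$, where we choose $H'\geq0$, and $D:=-p^*(K_X+B)$. Both are nef, and
\begin{equation}\label{eq: degree}
0\leq D\cdot H^{d-1}=-(K_{X'}+B')\cdot H'^{d-1}\leq r.
\end{equation}
Let $F_W$ be the fiber of $f\circ p$ lying over $F$. Put $n:=d-k$ and $e:=H^n\cdot F_W$. The number $e$ is a positive integer. By \eqref{eq: kt} and \eqref{eq: degree},
\begin{equation}\label{eq: product}
e\cdot A^k=D^k\cdot H^{d-k}\leq r^k.
\end{equation}
So we may take $v_0=r^d$. From now on assume that $A^k\geq v$. Then $e\leq r^d/v$.

\medskip

\noindent\textbf{Step 2}. We prove (1). Assume that $n>0$.

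Let $E$ be the reduced $p$-exceptional divisor, which is also the reduced $q$-exceptional divisor. Since $X$ is $\Qq$-factorial, $E$ is the whole exceptional locus of $p$. Let $S$ be the strict transform of $\Supp B$ on $W$, and put $\Sigma:=(E+S)|_{F_W}$. Choose a finite linear projection $\lambda:X'\to\Pp^d$ given by sections of $H'$.

The ramification divisor of $\lambda\circ q$ contains $E$ and is linearly equivalent to $K_W+(d+1)H$. A curve cut out on $F_W$ by $n-1$ general members of $|H|$ is birational to a projective curve of degree $e$. Its genus $g$ thus satisfies $2g-2\leq e^2$. By adjunction $K_{F_W}\cdot H^{n-1}\leq e^2$. Since $F_W$ is general, it follows that
$$E\cdot H^{n-1}\cdot F_W\leq e^2+(d+1)e.$$

Let $\gamma>0$ be a lower bound for the non-zero elements of $\Gamma$. By \eqref{eq: degree}, $\Supp B'$ has degree at most $r/\gamma$. So $S$ is contained in the pullback of a hypersurface of $\Pp^d$ of degree at most $r/\gamma$, and
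$$S\cdot H^{n-1}\cdot F_W\leq\frac{re}{\gamma}.$$
Hence $\Sigma\cdot H^{n-1}$ is bounded.

Let $U\subset X$ be the open set on which $X\dashrightarrow X'$ is an open immersion. Its complement has codimension at least two in $X$. The same is true of $F\setminus U$ in $F$, as $F$ is general. So $H|_{F_W}$ defines a birational morphism which contracts no prime divisor of $F$. Put $N:=p_*H$. Then $N_F:=N|_F$ is the pushforward of $H|_{F_W}$, and it is an effective big $\Qq$-Cartier Weil divisor. By \eqref{eq: gamma0} and Lemma \ref{lem: polarization}, its volume is bounded.

\medskip

\noindent\textbf{Step 3}. We prove (2) and (3).

Let $\Theta$ be as in Lemma \ref{lem: rational}(1). The pair $(Z,\Theta_Z+M_Z)$ is generalized $\delta'$-lc for some $\delta'>0$ depending only on $d,\epsilon,\Gamma,v$. For $n>0$ this follows from Step 2 and Theorem \ref{thm: sing}. For $n=0$ it holds because $f$ is birational and crepant. Now (2) follows from Lemma \ref{lem: rational}(2). For $T$ and $P$ as in (3), the inequality $\Theta\geq0$ gives
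$$\delta'\leq t_P\leq\frac1{\mult_Tf^*P}.$$
This proves (3).
\end{proof}

\section{Adjunction with pseudo-effective components}

The discriminant in the canonical bundle formula is not linear in the boundary, which is inconvenient for real coefficients. In the next lemma we read off the coefficients along one chosen divisor over each prime divisor of the base. This operation is linear, and it keeps enough positivity for Theorem \ref{thm: hl}.

\begin{lem}\label{lem: adjunction}
Let $(X,B)\in\mathcal P(d,\epsilon,\Gamma)$, and let $I,l$ be positive integers. Suppose that
\begin{enumerate}
\item $B^h=\sum_j\mu_jB_j$, where $\mu_j>0$, $\sum_j\mu_j=1$, and the $B_j\geq0$ are horizontal $\Qq$-divisors,
\item $(F,B_j|_F)$ is klt and $I(K_F+B_j|_F)\sim0$ for every $j$, and
\item every prime divisor $P\subset Z$ is dominated by a prime divisor $T_P\subset X$ with $m_P:=\mult_{T_P}f^*P\leq l$.
\end{enumerate}
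Put
$$R:=\sum_P\frac{\mult_{T_P}B}{m_P}P.$$
Then there are pseudo-effective $\Qq$-divisors $C_j$ on $Z$ such that $I\cdot l!\cdot C_j$ is a Weil divisor and
$$G:=K_Z+\sum_j\mu_jC_j+R\sim_{\Rr}-A.$$
If there is only one index $j$, then moreover $I(K_X+B)\sim If^*G$.
\end{lem}

\begin{proof}
By (2), $IB_j$ is a Weil divisor and $I(K_X+B_j)$ is linearly trivial on the generic fiber of $f$. So $I(K_X+B_j)\sim V_j$ for a vertical Weil divisor $V_j$. Define
$$G_j:=\sum_P\frac{\mult_{T_P}V_j}{Im_P}P,\qquad C_j:=G_j-K_Z.$$
Then $I\cdot l!\cdot C_j$ is a Weil divisor.

We show that $C_j$ is pseudo-effective. The divisor $\Theta:=B_j-\frac1IV_j$ satisfies $K_X+\Theta\sim_{\Qq}0$, and over the generic point of $Z$ it is a klt boundary. By Subsection \ref{sub: cbf},
$$K_Z+\Theta_Z+M_Z\sim_{\Qq}0$$
with $M_Z$ pseudo-effective. The coefficient of $T_P$ in $\Theta+t_Pf^*P$ is at most $1$. Therefore
$$t_P\leq\frac1{m_P}+\frac{\mult_{T_P}V_j}{Im_P}\leq1+\mult_PG_j.$$
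This says that $\Theta_Z+G_j\geq0$. Hence
$$C_j\sim_{\Qq}(\Theta_Z+G_j)+M_Z$$
is pseudo-effective.

Now consider the vertical divisor
$$V:=\sum_j\frac{\mu_j}{I}V_j+B^v\sim_{\Rr}K_X+B\sim_{\Rr}-f^*A.$$
Write $V+f^*A=\sum_ic_i\operatorname{div}(\varphi_i)$, with the real numbers $c_i$ linearly independent over $\Qq$. The left side is vertical, so each $\operatorname{div}(\varphi_i)$ is vertical. As $f$ is a contraction, each $\varphi_i$ lies in $\mathbb C(Z)$. Thus $V=f^*G'$ for an $\Rr$-Cartier $\Rr$-divisor $G'\sim_{\Rr}-A$. Comparing coefficients along the divisors $T_P$ gives
$$G'=\sum_j\mu_jG_j+R=G.$$
If there is only one index $j$, then $I(K_X+B)\sim V_j+IB^v=If^*G$.
\end{proof}

\section{Proofs of Theorem \ref{thm: acc} and Theorem \ref{thm: effective}}

\begin{proof}[Proof of Theorem \ref{thm: acc}]
Fix $v>0$. It is enough to prove that $\mathcal V\cap[v,+\infty)$ satisfies the ACC, and that it is finite when $\Gamma$ is finite.

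\medskip

\noindent\textbf{Step 1}. We treat rationally connected pairs.

Let $(X,B)\in\mathcal P^{\rm rc}(d,\epsilon,\Gamma)$ be $\Qq$-factorial with $A^k\geq v$. Let $u,\delta,l$ be given by Proposition \ref{prop: rc}. By \eqref{eq: gamma0}, we can write $B^h=\sum_i\gamma_iD_i$, where $\Gamma_0=\{\gamma_1,\dots,\gamma_s\}$ and the $D_i$ are reduced. Take $\mu_j$ and $\gamma_{ij}$ from Lemma \ref{lem: polytope}, and put $B_j:=\sum_i\gamma_{ij}D_i$. Each $(F,B_j|_F)$ is a klt Calabi--Yau pair with coefficients in a fixed finite set of rational numbers. By Proposition \ref{prop: rc}(1) and Lemma \ref{lem: index}, there is a positive integer $I$, depending only on $d,\epsilon,\Gamma,v$, such that $I(K_F+B_j|_F)\sim0$ for all $j$.

By Proposition \ref{prop: rc}(3), Lemma \ref{lem: adjunction} applies. It gives $A\sim_{\Rr}-(K_Z+C)$, where
$$C=\sum_j\frac{\mu_j}{I\cdot l!}\,(I\cdot l!\cdot C_j)+R.$$
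This is a combination of pseudo-effective Weil divisors with coefficients in
$$\Gamma':=\left\{\frac{\mu_j}{I\cdot l!}\right\}_j\cup\bigcup_{m=1}^{l}\frac1m\Gamma.$$
The set $\Gamma'$ depends only on $d,\epsilon,\Gamma,v$. It satisfies the DCC, and it is finite if $\Gamma$ is. By Proposition \ref{prop: rc}(2) and Theorem \ref{thm: hl}, the number $A^k=\vol(-(K_Z+C))$ lies in a fixed set $\mathcal W$ which satisfies the ACC, and which is finite if $\Gamma$ is.

\medskip

\noindent\textbf{Step 2}. We treat arbitrary pairs.

Let $(X,B)\in\mathcal P(d,\epsilon,\Gamma)$ with $A^k\geq v$, and take $Y$ and $\pi$ as in Lemma \ref{lem: mrc}. Then $\deg\pi\cdot A^k$ is the Iitaka volume of a pair in $\mathcal P^{\rm rc}(d,\epsilon,\Gamma)$, and it is at least $v$. So it lies in $\mathcal W$. By Proposition \ref{prop: rc} it is at most $v_0$, whence
\begin{equation}\label{eq: degpi}
\deg\pi\leq\frac{v_0}{v}.
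\end{equation}
Thus $A^k$ lies in the union of the finitely many sets $\frac1e\mathcal W$, where $e$ is a positive integer with $e\leq v_0/v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: cy}]
We have $K_X+\Delta+t(\Delta-B)\sim_{\Qq}-t(K_X+B)$. Let $X\dashrightarrow X'$ be a good minimal model, and let $B',\Delta'$ be the pushforwards of $B,\Delta$. Then $-(K_{X'}+B')$ is semi-ample and has the same Iitaka volume as $-(K_X+B)$. The map is crepant for $K_X+\Delta\sim_{\Qq}0$, so $(X',\Delta')$ is $\epsilon$-lc. Hence $(X',B')$ is $\epsilon$-lc, and Theorem \ref{thm: acc} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: effective}]
We may assume that $X$ is $\Qq$-factorial. If $Z$ is a point, then (1) and (2) are clear, and (3) is the boundedness of the index of rationally connected klt Calabi--Yau pairs with rational DCC coefficients \cite[Corollary 1.8]{Bir23b}. So assume that $k>0$. Then (3) follows from \eqref{eq: gamma0}, Proposition \ref{prop: rc}(1) and Lemma \ref{lem: index}.

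In the rest of the proof, a quantity is \emph{bounded} if it has an upper bound depending only on $d,\epsilon,\Gamma,v$. Take $Y\to Z_Y\xrightarrow{\pi}Z$ as in Lemma \ref{lem: mrc}. Proposition \ref{prop: rc} applies to a small $\Qq$-factorialization of $(Y,B|_Y)$, and $\deg\pi$ is bounded by \eqref{eq: degpi}.

\medskip

\noindent\textbf{Step 1}. We prove (1).

The variety $Z_Y$ is of $\delta$-lc Fano type. So it has a very ample divisor $N_Y$ such that $N_Y^k$ and $-K_{Z_Y}\cdot N_Y^{k-1}$ are bounded. Lemma \ref{lem: adjunction}, applied to $Y\to Z_Y$ as in Step 1 of the proof of Theorem \ref{thm: acc}, shows that $-K_{Z_Y}-\pi^*A$ is pseudo-effective. Hence $\pi^*A\cdot N_Y^{k-1}$ is bounded. By \eqref{eq: kt}, so is $(\pi^*A)^{k-1}\cdot N_Y$.

Let $N:=\pi_*N_Y$. It is the norm of an ample Cartier divisor under a finite surjective morphism of normal varieties, so it is ample and Cartier. The number
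$$A^{k-1}\cdot N=(\pi^*A)^{k-1}\cdot N_Y$$
is bounded. By \eqref{eq: kt} again,
$$N^k\leq\frac{(A^{k-1}\cdot N)^k}{v^{k-1}}$$
is bounded. Since $Z$ is of Fano type, a multiple of $N$ depending only on $k$ is very ample \cite[Theorem 1.1 and Lemma 1.2]{Kol93}. This proves (1). We replace $N$ by this multiple.

\medskip

\noindent\textbf{Step 2}. We verify condition (3) of Lemma \ref{lem: adjunction} with a bounded integer.

Fix a prime divisor $P\subset Z$, and choose $Y$ general with respect to $f^{-1}(P)$. Take a prime divisor $P_Y\subset Z_Y$ over $P$ and a prime divisor $T_Y\subset Y$ dominating $P_Y$. By Proposition \ref{prop: rc}(3),
$$\mult_{T_Y}(f|_Y)^*P\leq l\deg\pi.$$
The divisor $T_Y$ is a component of $T_P\cap Y$ for some prime divisor $T_P\subset X$ dominating $P$. Since $Y$ is a general fiber, $X$ is smooth at the generic point of $T_Y$, the divisor $T_P$ meets $Y$ transversally there, and no other component of $f^{-1}(P)$ contains $T_Y$. Therefore $\mult_{T_P}f^*P\leq l'$, where $l':=\lceil lv_0/v\rceil$.

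\medskip

\noindent\textbf{Step 3}. We prove (2).

Apply Lemma \ref{lem: adjunction} with the single divisor $B_1=B^h$. We obtain
$$G=K_Z+C_1+R\sim_{\Rr}-A,\qquad I(K_X+B)\sim If^*G.$$
The non-zero coefficients of $R$ are at least $\gamma/l'$, where $\gamma>0$ is a lower bound for $\Gamma\setminus\{0\}$. Moreover $-K_Z-R\sim_{\Rr}A+C_1$ is pseudo-effective. Hence the degree of $\Supp R$ with respect to $N$ is at most a bounded integer $c$. Using a finite linear projection to $\Pp^k$, we see that $cN-\Supp R$ is linearly equivalent to an effective divisor.

Let $m$ be a positive multiple of $I\cdot l'!$. Then $m(K_Z+C_1)$ is a Weil divisor. So $\lfloor-mG\rfloor=-mG-R_m$ with $0\leq R_m\leq\Supp R$, and
\begin{align*}
\lfloor-mG\rfloor-K_Z-(2k+1)N\sim_{\Rr}{}&\bigl(mA-(c+2k+1)N\bigr)\\
&+(cN-R_m)-K_Z.
\end{align*}
The divisors $cN-R_m$ and $-K_Z$ are pseudo-effective. By Siu's criterion, the first term on the right is big as soon as
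$$m>\frac{k(c+2k+1)\,A^{k-1}\cdot N}{v}.$$
This threshold is bounded. Let $m_0$ be a fixed multiple of $l'!$ exceeding it, and let $m$ be a positive multiple of $m_0I$.

We now work on a small $\Qq$-factorialization of $Z$ and use potential birationality. Since $|N|$ defines a birational map, $(2k+1)N$ is potentially birational \cite[Lemma 2.3.4]{HMX13}. Adding a big $\Qq$-divisor preserves this property \cite[Lemma 2.15]{HL20}. So $\lfloor-mG\rfloor-K_Z$ is potentially birational. By \cite[Lemma 2.3.4]{HMX13} again, $|\lfloor-mG\rfloor|$ defines a birational map.

Finally $-m(K_X+B)\sim-mf^*G$, because $I$ divides $m$. Pullback therefore identifies $H^0(Z,\lfloor-mG\rfloor)$ with $H^0(X,\lfloor-m(K_X+B)\rfloor)$. This proves (2).
\end{proof}

\section{Examples}

\subsection{Necessity of a lower bound for the Iitaka volume}

The first example shows that $0$ is an accumulation point in every intermediate Iitaka dimension. It also shows that $m_0$ in Theorem \ref{thm: effective} must depend on $v$.

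\begin{ex}\label{ex: halphen}
Let $S_m$ be a Halphen surface of index $m\geq2$. Thus $S_m$ is the blow-up of $\Pp^2$ at nine points of a smooth cubic, chosen so that the normal bundle of the strict transform of the cubic is torsion of order $m$. The system $|-mK_{S_m}|$ is a base point free pencil of genus one curves, while $h^0(-jK_{S_m})=1$ for $0\leq j<m$. So $\Ivol(-K_{S_m})=\frac1m$.

For $0<k<d$, let $X_m$ be the product of $S_m$, $\Pp^{k-1}$, and an abelian variety of dimension $d-k-1$. Then $X_m$ is smooth of dimension $d$, the divisor $-K_{X_m}$ is semi-ample of Iitaka dimension $k$, and
$$\Ivol(-K_{X_m})=\frac{k^k}{m}.$$
\end{ex}

The lower bound is also needed in Theorem \ref{thm: effective}(1).

\begin{ex}\label{ex: quotient}
Let $E$ be an elliptic curve and $\zeta$ a primitive $m$-th root of unity. Let a generator of $\mathbb Z/m$ act on $\Pp^2$ by $\operatorname{diag}(1,\zeta,\zeta^{-1})$, and on $E$ by a translation of order $m$. The action on $\Pp^2\times E$ is free, so the quotient $X_m$ is a smooth threefold. The divisor $-K_{X_m}$ is semi-ample and defines the contraction onto $Z_m=\Pp^2/(\mathbb Z/m)$. Its Iitaka volume is $\frac9m$. The surface $Z_m$ has a singular point of type $A_{m-1}$, so the $Z_m$ are not bounded.
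\end{ex}

\subsection{Necessity of the assumptions on singularities and positivity}

\begin{ex}
Let $E$ be an elliptic curve and $n\geq2$. The threefold $\Pp(1,1,n)\times E$ is klt and has semi-ample anti-canonical divisor. Its anti-canonical Iitaka volume is $\frac{(n+2)^2}{n}$, which is strictly increasing in $n$. So ``$\epsilon$-lc'' cannot be replaced by ``klt'' in Theorem \ref{thm: acc}.

Let $\mathbb F_n$ be the Hirzebruch surface resolving $\Pp(1,1,n)$. The smooth threefold $\mathbb F_n\times E$ has the same anti-canonical Iitaka volume, computed by \eqref{eq: ivol}. So semi-ampleness cannot be replaced by effectivity, and in Corollary \ref{cor: cy} the $\epsilon$-lc condition has to be imposed on $(X,\Delta)$ rather than on $(X,B)$.
\end{ex}

\subsection{Necessity of the assumptions on the coefficients}

\begin{ex}
Let $X=\Pp^1\times E$, where $E$ is an elliptic curve. Let $B=b\,(\{0\}\times E)$ with $0\leq b\leq\frac12$. Then $(X,B)$ is $\frac12$-lc and $\Ivol(-(K_X+B))=2-b$. Thus the DCC for $\Gamma$ cannot be dropped from the first assertion of Theorem \ref{thm: acc}, and finiteness of $\Gamma$ cannot be dropped from the second.
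\end{ex}

\end{document}
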